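\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\pr}{\mathbb P}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}{Example}

\begin{document}

\title[The weak critical value through gambler's ruin]
{Characterization of the weak critical value of\\ branching random walks
on weighted graphs\\ through gambler's ruin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertacchi and Zucca characterized the weak critical value of a branching
random walk on a weighted graph through the bounded solutions of certain
inequalities. We give a short, self-contained proof of their theorem, in which
one identity for the jump chain replaces the infinite-type branching process
and the iteration of its generating function. A pointwise maximum reduces the
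$n$-step inequalities to the one-step inequality, and an explicit multiple of
a solution bounds the probability of survival from below. The same argument
removes a hypothesis from a theorem of Bertacchi, Coletti and Zucca.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a finite or countable set of sites, let $K=(k_{xy})_{x,y\in X}$ be a
nonnegative matrix with bounded row sums, and let $\lambda>0$. In the branching
random walk (BRW) with these data, a particle at $x$ dies at rate $1$ and, as
long as it lives, places children at $y$ at rate $\lambda k_{xy}$. Different
particles act independently.

Start with one particle at $x$. The population survives \emph{weakly} if it is
never empty, and \emph{strongly} if it occupies $x$ at arbitrarily large times.
The critical values $\lambda_w(x)$ and $\lambda_s(x)$ are the infima of the
parameters for which these events have positive probability. The value
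$\lambda_s(x)$ is determined by the growth of the diagonal entries of $K^n$
(see \cite{PS} for graphs and \cite[Theorem 4.1]{BZ} in general), and we do not
return to it. The analogous formula for $\lambda_w(x)$, with row sums in place
of diagonal entries, can fail \cite{BCZ}. What always holds is the main theorem
of Bertacchi and Zucca \cite[Theorem 4.2]{BZ}: for each $n\ge1$, $\lambda_w(x)$
is the infimum of the $\lambda$ for which $\lambda^nK^nv\ge v$ has a bounded
nonnegative solution with $v(x)>0$. The theorem also contains a nonlinear
version of this formula and a restriction on solutions at or below the critical
value. We reprove all three parts, as Theorem~\ref{th:main}.

The proof in \cite{BZ} groups the particles into generations, computes the
generating function of the resulting infinite-type branching process, and
studies its fixed points by monotone iteration. Each of the three parts then
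needs its own argument. For the linear one, a small multiple of $v$ is followed
through $n$ iterates of a nonlinear map, and the errors are controlled by
continuity. Zucca \cite[Theorem 4.1]{Z} gives a shorter form of the fixed point
step. Maillard and Tough \cite{MT} obtain a counterpart of the case $n=1$ for
general branching Markov processes. In discrete time they use an exponential
supermartingale, again with a small parameter chosen to absorb an error term.

Here we follow the process one birth or death at a time, as in the gambler's
ruin problem, and there is no error term to estimate. The probabilistic part of
the proof is the identity~\eqref{eq:key}. The rest comes from two observations.
If $\lambda^nK^nv\ge v$, then $u=\max_{0\le j<n}\lambda^jK^jv$ satisfies
$\lambda Ku\ge u$. If moreover $\mu>\lambda$, then
$(1-\lambda/\mu)u/\|u\|_\infty$ is a lower bound for the probabilities of
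survival at parameter $\mu$. The two formulas for $\lambda_w(x)$ then follow
together, and the remaining part of the theorem is a consequence of them. We
need neither the offspring law nor any fixed point theory, and the nonlinear
iterates enter only through a trivial upper bound.

The tools are classical. Product martingales go back to de Moivre's solution of
the ruin problem, and they are standard for branching processes (see \cite{H},
and \cite{MT} for the use closest to ours). Taking a maximum along an orbit is
the usual way of constructing an adapted norm. The statement of
Lemma~\ref{lem:ruin} and the idea of rescaling a solution are in \cite{BZ}. Our
contribution is the direct route, and the quantitative form of the theorem to
which it leads.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:survival}
describes the probabilities of survival. The theorem is proved in
Section~\ref{subsec:char}. Section~\ref{subsec:cons} draws two consequences and
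Section~\ref{sec:examples} contains two examples; the proof uses none of these.

\section{Basic definitions and preliminaries}\label{sec:def}

\subsection{Weighted graphs}\label{subsec:graphs}

A \emph{weighted graph} is a pair $(X,K)$ as above, so that
$M:=\sup_x\sum_yk_{xy}<\infty$. The entries of $K^n$ are denoted by $k^n_{xy}$,
with $K^0$ the identity, and $T^n_x:=\sum_yk^n_{xy}$. The notation $x\to y$
means that $k^n_{xy}>0$ for some $n\ge0$.

Let $l^\infty_+(X)$ be the set of bounded nonnegative functions on $X$.
Inequalities, quotients and maxima of functions are pointwise. The operator
$Kv(x):=\sum_yk_{xy}v(y)$ maps $l^\infty_+(X)$ into itself and preserves
inequalities. As in \cite{BZ}, put
\[
H^\lambda(v):=\frac{\lambda Kv}{1+\lambda Kv},\qquad v\in l^\infty_+(X),
\]
and let $H^\lambda_n$ be the $n$-th iterate of $H^\lambda$. Since
$H^\lambda(v)\le\lambda Kv$, induction gives
\begin{equation}\label{eq:Hn}
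H^\lambda_n(v)\le\lambda^nK^nv .
\end{equation}
The parameters $\lambda$ and $\mu$ are always positive, and
$\inf\emptyset=+\infty$.

\subsection{The jump chain}\label{subsec:jump}

A configuration is a finitely supported function $\eta:X\to\N=\{0,1,\dots\}$.
We write $\mathbf 0$ for the empty configuration and $\delta_y$ for a single
particle at $y$. In configuration $\eta$, births and deaths occur at total rate
$R(\eta):=\sum_y\eta(y)(1+\lambda T^1_y)$.

Let $\xi_j$ be the configuration after the $j$-th birth or death, with
$\mathbf 0$ absorbing. This is a Markov chain. Its transition operator is given
by $Pf(\mathbf 0)=f(\mathbf 0)$ and, for $\eta\ne\mathbf 0$,
\begin{equation}\label{eq:P}
R(\eta)\,(Pf-f)(\eta)=\sum_{y:\,\eta(y)>0}\eta(y)
\Big[f(\eta-\delta_y)-f(\eta)
+\lambda\sum_zk_{yz}\big(f(\eta+\delta_z)-f(\eta)\big)\Big].
\end{equation}
Each jump adds at most one particle, so $R(\xi_j)$ grows at most linearly in
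$j$ and the BRW does not explode. Thus it dies out exactly when
$\xi_j=\mathbf 0$ for some $j$. Writing $\pr^x$ for the law of the process
started from $\delta_x$, we set
\[
s^\lambda(x):=\pr^x(\xi_j\ne\mathbf 0\text{ for all }j),\qquad
\lambda_w(x):=\inf\{\lambda>0:s^\lambda(x)>0\}.
\]
The first particle may die childless, so $s^\lambda(x)<1$.

\section{The probabilities of survival}\label{sec:survival}

For $w\in[0,1)^X$ let $f_w(\eta):=\prod_y(1-w(y))^{\eta(y)}$. A death at $y$
divides $f_w$ by $1-w(y)$, and a birth at $z$ multiplies it by $1-w(z)$.
Therefore \eqref{eq:P} reads
\begin{equation}\label{eq:key}
R(\eta)\,(Pf_w-f_w)(\eta)
=f_w(\eta)\sum_y\eta(y)\Big[\frac{w(y)}{1-w(y)}-\lambda Kw(y)\Big].
\end{equation}

\begin{lem}\label{lem:ruin}
Let $s=s^\lambda$.
\begin{enumerate}[(a)]
\item We have $\lambda Ks=s/(1-s)$, that is, $H^\lambda(s)=s$.
\item If $w\in[0,1)^X$ and $\lambda Kw\ge w/(1-w)$, then $s\ge w$.
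\end{enumerate}
\end{lem}

\begin{proof}
(a) The families of the initial particles are independent, so $f_s(\eta)$ is
the probability of extinction starting from $\eta$. Conditioning on the first
jump gives $Pf_s=f_s$. Now take $\eta=\delta_y$ in \eqref{eq:key}.

(b) By \eqref{eq:key}, $Pf_w\le f_w$. Since $f_w\ge0$ and $f_w(\mathbf 0)=1$,
\[
\pr^x(\xi_j=\mathbf 0)\le P^jf_w(\delta_x)\le f_w(\delta_x)=1-w(x).
\]
The left side tends to $1-s(x)$ as $j\to\infty$.
\end{proof}

\section{The weak critical value}\label{sec:critical}

\subsection{The characterization}\label{subsec:char}

We first show that a solution of the linear inequality forces survival at every
larger parameter. It costs nothing to let the number of steps depend on the
site.

\begin{pro}\label{pro:linear}
Let $n\ge1$, and let $v\in l^\infty_+(X)$ be nonzero with
$\max_{1\le j\le n}\lambda^jK^jv\ge v$. Put $u:=\max_{0\le j<n}\lambda^jK^jv$.
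Then
\[
s^\mu\ge\Big(1-\frac\lambda\mu\Big)\frac{u}{\|u\|_\infty}
\qquad\text{for all }\mu>\lambda .
\]
In particular, $s^\mu(x)>0$ wherever $v(x)>0$.
\end{pro}

\begin{proof}
The function $u$ is bounded, and $u\ge v$. Since $K$ preserves inequalities,
\[
\lambda Ku\ge\max_{1\le j\le n}\lambda^jK^jv
=\max_{0\le j\le n}\lambda^jK^jv\ge u,
\]
where the equality is the hypothesis. Let
$w:=(1-\lambda/\mu)u/\|u\|_\infty$. Then $\lambda Kw\ge w$ and
$1-w\ge\lambda/\mu$, so
\[
\mu Kw\ge\frac\mu\lambda\,w\ge\frac{w}{1-w}.
\]
Lemma~\ref{lem:ruin}(b), at parameter $\mu$, gives $s^\mu\ge w$.
\end{proof}

The following is \cite[Theorem 4.2]{BZ}, with its parts in the original order.
Part (a) is stated there only for $\lambda\le\lambda_w(x)$, and it is tacit
there that the infimum is over a nonempty set. We read $v/(1-v)$ as $+\infty$
where $v=1$.

\begin{teo}\label{th:main}
Let $(X,K)$ be a weighted graph, $x\in X$ and $n\ge1$.
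\begin{enumerate}[(a)]
\item Suppose that $v\in[0,1]^X$ satisfies $\lambda Kv\ge v/(1-v)$ and that
$Y:=\{y:x\to y,\ v(y)>0\}$ is nonempty. Then
$\lambda_w(x)\le(1-\inf_Yv)\lambda$. In particular, $\inf_Yv=0$ if
$\lambda\le\lambda_w(x)$.
\item $\lambda_w(x)=\inf\{\lambda>0:H^\lambda_n(v)\ge v
\text{ for some }v\in l^\infty_+(X)\text{ with }v(x)>0\}$.
\item $\lambda_w(x)=\inf\{\lambda>0:\lambda^nK^nv\ge v
\text{ for some }v\in l^\infty_+(X)\text{ with }v(x)>0\}$.
\end{enumerate}
\end{teo}

\begin{proof}
(b) and (c). Let $A:=\{\lambda>0:s^\lambda(x)>0\}$, and let $B$ and $C$ be the
sets in (b) and (c). Lemma~\ref{lem:ruin}(a) gives $A\subseteq B$, with
$v=s^\lambda$. Inequality \eqref{eq:Hn} gives $B\subseteq C$. By
Proposition~\ref{pro:linear}, $(\lambda,\infty)\subseteq A$ whenever
$\lambda\in C$. Hence the three sets have the same infimum.

(a) Since $Kv$ is finite, $v<1$ everywhere, and so $\delta:=\inf_Yv<1$. Let $u$
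equal $v$ on $Y$ and $0$ elsewhere. If $y\in Y$ and $k_{yz}>0$, then $x\to z$,
so $u(z)=v(z)$. Therefore, on $Y$,
\[
(1-\delta)\lambda Ku=(1-\delta)\lambda Kv\ge\frac{1-\delta}{1-v}\,v\ge u .
\]
Outside $Y$ the inequality $(1-\delta)\lambda Ku\ge u$ is trivial. Choose
$y\in Y$ and $m\ge0$ with $k^m_{xy}>0$. Then $K^mu$ solves the same inequality
and is positive at $x$, so (c) with $n=1$ gives
$\lambda_w(x)\le(1-\delta)\lambda$.
\end{proof}

\subsection{Two consequences}\label{subsec:cons}

Let $M^-_w(x):=\liminf_n(T^n_x)^{1/n}$. The inequality in the next corollary is
\cite[Theorem 4.3]{BZ}. The case of equality contains
\cite[Proposition 4.6]{BZ}. It also contains the main theorem of \cite{BCZ},
which is proved there by second moment estimates, assuming in addition that $K$
is irreducible and that its positive entries are bounded away from zero.

\begin{cor}\label{cor:geom}
We have $\lambda_w(x)\ge1/M^-_w(x)$. Equality holds if, for every
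$\rho\in(0,M^-_w(x))$, there is $n$ such that each $y\in X$ satisfies
$T^j_y\ge\rho^j$ for some $j\in\{1,\dots,n\}$.
\end{cor}

\begin{proof}
If $s^\lambda(x)>0$, then Lemma~\ref{lem:ruin}(a) and \eqref{eq:Hn} give
$\lambda^nT^n_x\ge s^\lambda(x)$ for all $n$, whence $\lambda M^-_w(x)\ge1$.
This proves the inequality, which is an equality when $M^-_w(x)=0$. Otherwise,
under the extra assumption, Proposition~\ref{pro:linear} with $v\equiv1$ and
$\lambda=1/\rho$ gives $\lambda_w(x)\le1/\rho$. Let $\rho\uparrow M^-_w(x)$.
\end{proof}

The second consequence compares the BRW with the one-site process that has the
same critical value (see Example~\ref{exm:one}).

\begin{cor}\label{cor:sandwich}
If $\mu>\lambda_w(x)$, then
\[
\inf_{y:\,x\to y,\ s^\mu(y)>0}s^\mu(y)\;\le\;1-\frac{\lambda_w(x)}{\mu}
\;\le\;\sup_{y:\,x\to y}s^\mu(y).
\]
\end{cor}

\begin{proof}
The proof of Theorem~\ref{th:main} shows that $s^\lambda(x)>0$ for all
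$\lambda>\lambda_w(x)$. The first inequality is then
Theorem~\ref{th:main}(a) with $v=s^\mu$. For the second, take
$\lambda\in(\lambda_w(x),\mu)$, and let $v$ equal $s^\lambda$ on
$\{y:x\to y\}$ and $0$ elsewhere. Then $v\ne0$ and $\lambda Kv\ge v$, so the
supremum is at least $1-\lambda/\mu$ by Proposition~\ref{pro:linear} with
$n=1$. Let $\lambda\downarrow\lambda_w(x)$.
\end{proof}

\section{Examples}\label{sec:examples}

The first example shows that Proposition~\ref{pro:linear} is sharp.

\begin{exm}\label{exm:one}
Let $X$ be a single site with weight $k>0$. By Lemma~\ref{lem:ruin},
$s^\mu=\max\{0,1-1/(\mu k)\}$, so $\lambda_w=1/k$. For $\mu>1/k$ and $w=s^\mu$,
the sequence $f_w(\xi_j)=(\mu k)^{-\xi_j}$ is de Moivre's martingale. With
$\lambda=1/k$ and $v=1$, the bound of Proposition~\ref{pro:linear} is an
equality, and so are both bounds of Corollary~\ref{cor:sandwich}. At
$\lambda=1/k$ itself the linear inequality has a positive solution, yet the
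process dies out.
\end{exm}

Survival at the critical value can nevertheless occur, as
\cite[Example 3]{BZ} shows. Here is a one-directional variant of that example.

\begin{exm}\label{exm:two}
Let $X=\N$ and $k_{i,i+1}=(i+3)/(i+1)$, all other weights being zero. The
function $w(i)=1/(i+2)$ satisfies $Kw=w/(1-w)$, so Lemma~\ref{lem:ruin}(b)
gives $s^1(0)\ge1/2$. Since $T^n_0=(n+1)(n+2)/2$, Corollary~\ref{cor:geom}
gives $\lambda_w(0)\ge1$. Thus $\lambda_w(0)=1$, and the critical process
survives with positive probability. In agreement with
Theorem~\ref{th:main}(a), $\inf w=0$.
\end{exm}

\begin{thebibliography}{9}

\bibitem{BCZ}
D.~Bertacchi, C.~F.~Coletti, F.~Zucca,
\emph{Global survival of branching random walks and tree-like branching random
walks}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{14} (2017), 381--402.

\bibitem{BZ}
D.~Bertacchi, F.~Zucca,
\emph{Characterization of critical values of branching random walks on weighted
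graphs through infinite-type branching processes},
J. Stat. Phys. \textbf{134} (2009), 53--65; arXiv:0804.0224.

\bibitem{H}
T.~E.~Harris, \emph{The Theory of Branching Processes}, Springer, Berlin, 1963.

\bibitem{MT}
P.~Maillard, O.~Tough,
\emph{Generalised principal eigenvalues and global survival of branching Markov
processes}, preprint (2025), arXiv:2505.12127.

\bibitem{PS}
R.~Pemantle, A.~M.~Stacey,
\emph{The branching random walk and contact process on Galton--Watson and
nonhomogeneous trees}, Ann. Probab. \textbf{29} (2001), 1563--1590.

\bibitem{Z}
F.~Zucca,
\emph{Survival, extinction and approximation of discrete-time branching random
walks}, J. Stat. Phys. \textbf{142} (2011), 726--753; arXiv:1003.3671.

\end{thebibliography}

\end{document}
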